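\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Constant principal curvatures in quaternionic space forms]
{Real hypersurfaces with constant principal curvatures in quaternionic space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real hypersurfaces with constant principal curvatures in quaternionic space forms, without assuming that they are curvature-adapted. Let $h$ be the number of principal curvature spaces onto which the three Hopf vector fields project nontrivially. For every $h$, we prove that such a hypersurface is isoparametric as soon as the dimension exceeds an explicit bound depending only on $h$.

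In quaternionic projective spaces this yields a classification: the hypersurface is an open part of a homogeneous one. In quaternionic hyperbolic spaces homogeneity is known to fail.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is homogeneous if it is an orbit of a group of isometries. Such a hypersurface has two properties of a local nature: its principal curvatures are constant, and it is isoparametric, meaning that it and its nearby parallel hypersurfaces have constant mean curvature. A basic question of submanifold geometry is how far the first property goes towards implying the second one, or even homogeneity.

In spaces of constant curvature the two properties are equivalent, by a theorem of Cartan \cite{Ca38}. They imply local homogeneity in Euclidean and real hyperbolic spaces, but not in spheres \cite{FKM81}. When the curvature is not constant the equivalence breaks down. Wang \cite{Wa82} found isoparametric hypersurfaces with nonconstant principal curvatures in $\C P^n$, and Rodr\'iguez-V\'azquez \cite{RV19} constructed a Riemannian manifold containing a nonisoparametric hypersurface with constant principal curvatures. No example of the latter kind is known in a symmetric space; see the survey \cite{DDS21}.

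Most of the work on this question concerns complex space forms. There one counts the number $g$ of principal curvatures, and the number $h$ of principal curvature spaces onto which the Hopf vector field projects nontrivially. Hypersurfaces with constant principal curvatures and $g\leq 3$ were classified in \cite{Ta75,BD06}, apart from complex dimension two, which was treated separately. The case $h=1$ is due to Kimura \cite{Ki86} and Berndt \cite{Be89}, and the case $h=2$ to D\'iaz-Ramos and Dom\'inguez-V\'azquez \cite{DD11}. All the resulting hypersurfaces are open parts of homogeneous ones. The same holds for isoparametric hypersurfaces with constant principal curvatures \cite{GTY15,DDS17}.

Much less is known in the quaternionic space forms $\H P^n$ and $\H H^n$. Let $\g{J}$ be the quaternionic structure and $\xi$ a unit normal vector field of a real hypersurface $M$. The Hopf vector field is now replaced by the distribution $\g{J}\xi$ of rank three, and $M$ is called curvature-adapted if the shape operator preserves $\g{J}\xi$. Curvature-adapted hypersurfaces with constant principal curvatures were classified by Berndt \cite{Be91}, following work of Mart\'inez and P\'erez \cite{MP86}. Beyond this class there are many examples in $\H H^n$ \cite{BB01,DD13}, and uncountably many of them are inhomogeneous \cite{DDR21}. In $\H P^n$ there are inhomogeneous isoparametric hypersurfaces for all odd $n\geq 3$ \cite{DG18}. As far as we know, the quaternionic counterpart of \cite{DD11} has not been obtained.

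In this paper we treat all values of $h$ at once, provided that the dimension is large. We define $h$ as the maximum, over the points of $M$, of the number of principal curvature spaces that are not orthogonal to $\g{J}\xi$. Thus $1\leq h\leq g$.

\begin{maintheorem}
Let $M$ be a connected real hypersurface with constant principal curvatures in a quaternionic space form.
\begin{enumerate}[{\rm (a)}]
\item If $M\subset\H P^n$ and $n\geq 25(h+1)^2$, then $M$ is an open part of:
\begin{itemize}
\item[(i)] a tube around a totally geodesic $\H P^j$, $j\in\{0,\dots,n-1\}$, or
\item[(ii)] a tube around a totally geodesic $\C P^n$.
\end{itemize}
In particular, $M$ is an open part of a homogeneous hypersurface.
\item If $M\subset\H H^n$ and $n\geq 34(h+3)^3$, then $M$ is isoparametric.
\end{enumerate}
\end{maintheorem}

Consequently, for each $g$, only finitely many quaternionic space forms can contain a nonisoparametric hypersurface with $g$ constant principal curvatures. The examples of \cite{DDR21} have $h\leq 9$, so the conclusion of (b) cannot be strengthened to homogeneity. The theorem is not a complete solution of the problem. It leaves open the case in which $h$ is large compared with $n$, part (b) does not list the hypersurfaces, and the general problem in complex space forms is not settled here.

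We outline the proof. As in \cite{Wa82,DDS17,DG18}, we lift $M$ by the Hopf map to a space of constant curvature. The goal is to show that the lift has constant principal curvatures. A priori about $3h$ of them may vary. A reflection argument, modelled on that of M\"unzner \cite{Mu80}, reduces the problem to the case in which two principal curvature spaces fill almost all of the tangent space. The main new step, in \S\ref{secFocal}, determines the second fundamental form of a focal submanifold. Along a suitable circle of normal vectors, the characteristic polynomial of $M$ is the determinant of a real symmetric matrix that depends only on the cosine of the angle. We let this cosine run over the whole real line and show that the matrix stays nondegenerate, which forces it to be constant. This produces a Clifford structure on the normal spaces, from which the principal curvatures of the lift can be computed.

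Section~\ref{secPreliminaries} contains the equations of the lift, the Jacobi field computations and a description of the examples. The Main Theorem is proved in Section~\ref{secProof}. The reduction to two principal curvature spaces is carried out in \S\ref{secBound}. In \S\ref{secOne} we deal with the case in which one of them dominates, and in \S\ref{secFocal} and \S\ref{secEigenvalues} with the remaining case. Finally, \S\ref{secProjective} identifies the hypersurfaces in $\H P^n$.

\section{Preliminaries}\label{secPreliminaries}

\subsection{The equations of a hypersurface and of its lift}

Let $\bar M$ be $\H P^n$ or $\H H^n$, and put $\eps=1$ or $\eps=-1$ accordingly. We equip $\H^{n+1}$ with the real inner product $\langle z,z'\rangle=\mathrm{Re}(\eps\bar z_0z_0'+\sum_{i\geq1}\bar z_iz_i')$. Let $\g{J}$ be the Euclidean space whose orthonormal basis $J_1,J_2,J_3$ consists of the right multiplications by the imaginary units. The quadric $\langle z,z\rangle=\eps$ has constant curvature $\eps$, and its quotient by $Sp(1)$ is $\bar M$. We denote the quotient map by $\pi$ and identify $T_{\pi(z)}\bar M$ with $(z\H)^\perp$. The Jacobi operator of a unit vector $v\in T\bar M$ equals $4\eps$ on $\g{J}v$ and $\eps$ on $(v\H)^\perp$. The symbol $\ominus$ denotes orthogonal complement, and adjoints ${}^*$ always refer to positive definite inner products.

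Let $P\subset\bar M$ be a submanifold and $\tilde P=\pi^{-1}(P)$. For a normal vector $\nu$ at $p=\pi(z)$, let $A_\nu$ be the shape operator of $P$, and let $B_\nu\colon\g{J}\to T_pP$ send $J$ to the tangential part of $J\nu$. Then $\lVert B_\nu\rVert\leq|\nu|$. Identifying $J\in\g{J}$ with the vertical vector $-Jz$, we have $T_z\tilde P=T_pP\oplus\g{J}$, with metric $I=\diag(1,\eps)$. Since lifted normal fields are $Sp(1)$-equivariant, the shape operator of $\tilde P$ is
\begin{equation}\label{eqLift}
\tilde A_\nu=I\hat A_\nu,\qquad\text{where}\quad
\hat A_\nu=\begin{pmatrix}A_\nu&B_\nu\\ B_\nu^*&0\end{pmatrix}.
\end{equation}

Now let $M$ be a real hypersurface with unit normal $\xi$, and write $S$ and $\tilde S$ for the shape operators of $M$ and $\tilde M$. With $U_i=J_i\xi$ and $V_i=-J_iz$, equation \eqref{eqLift} reads
\[
\tilde SV_i=U_i,\qquad \tilde SY=SY+\eps\sum_i\langle Y,U_i\rangle V_i\quad(Y\in TM).
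\]
In particular,
\begin{equation}\label{eqTraces}
\tr\tilde S=\tr S,\qquad \tr\tilde S^2=\tr S^2+6\eps.
\end{equation}
Let $\alpha_j$ be the $3\times3$ matrix $(\langle\tilde S^jU_i,U_l\rangle)$. The quotient $\det(x-S)/\det(x-\tilde S)$ is the determinant of the vertical block of $(x-\tilde S)^{-1}$. Hence, for large $x$,
\begin{equation}\label{eqDet}
\det(x-S)=x^{-3}\det(x-\tilde S)\,\det\Bigl(1+\eps\sum_{j\geq0}\alpha_jx^{-j-2}\Bigr).
\end{equation}
By the Codazzi equation, $\Theta(X,Y,Y')=\langle(\nabla_X\tilde S)Y,Y'\rangle$ is a symmetric tensor on $\tilde M$. We write $\Theta_X=\Theta(X,\cdot,\cdot)$.

The parallel hypersurfaces of $\tilde M$ are the lifts of those of $M$, and have the same mean curvatures. For $\eps=1$ these equal $-\frac{d}{dt}\log\det(\cos t-\tilde S\sin t)$, and for $\eps=-1$ the same holds with hyperbolic functions. Therefore \emph{$M$ is isoparametric if and only if the polynomial $\det(x-\tilde S)$ is the same at all points}. When $\eps=-1$ the metric of $\tilde M$ has index three, so $\tilde S$ may have nonreal eigenvalues and need not be diagonalizable.

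\subsection{Jacobi fields and tubes}\label{secJacobi}

Let $R_K(t)\in SL_2(\R)$ be the map $(f(0),f'(0))\mapsto(f(t),f'(t))$ associated with the equation $f''+Kf=0$. Fix $t$. Given $x$, consider a nonzero solution with $f'(t)=xf(t)$. We denote the value $-f'(0)/f(0)$ by $a=a(x)$ if $K=\eps$, and by $b=b(x)$ if $K=4\eps$. Both are M\"obius functions of $x$, and $b=\rho_t(a)$, where $\rho_t$ is the M\"obius transformation induced by $R_{4\eps}(-t)R_\eps(t)$. It is real and preserves the upper half-plane.

For a unit normal vector $\nu$ of a submanifold $P$ we define
\[
D_\nu(a,b)=\det\bigl(a-A_\nu-(a-b)B_\nu B_\nu^*\bigr).
\]
This polynomial has degree at most three in $b$. Since $0\leq B_\nu B_\nu^*\leq1$, the matrix has positive definite imaginary part when $a$ and $b$ lie in the upper half-plane. Thus
\begin{equation}\label{eqStable}
D_\nu(a,b)\neq0\qquad\text{if }\operatorname{Im}a>0\text{ and }\operatorname{Im}b>0.
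\end{equation}

\begin{lemma}\label{thTube}
Let $P$ be analytic and let $\mathcal U$ be a connected open subset of its unit normal bundle. Assume that $\Psi\colon\mathcal U\to\bar M$, $\nu\mapsto\exp(t\nu)$, is an immersion at some point. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\Psi$ maps some open subset of $\mathcal U$ onto a hypersurface with constant principal curvatures.
\item $\Psi$ is an immersion with constant principal curvatures on all of $\mathcal U$.
\item The rational function $a\mapsto D_\nu(a,\rho_t(a))$ is independent of $\nu\in\mathcal U$ up to a nonzero factor.
\end{enumerate}
If they hold and $a(x)$, $b(x)$ are finite, then the principal curvature space of $x$ is isomorphic to $\ker(a-A_\nu-(a-b)B_\nu B_\nu^*)$. Under this isomorphism, the vectors orthogonal to $\g{J}\xi$ correspond to those annihilated by $B_\nu^*$.
\end{lemma}

\begin{proof}
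Tangent vectors of $\mathcal U$ correspond to Jacobi fields $Y$ along $\gamma(\tau)=\exp(\tau\nu)$ with $Y(0)=y\in TP$ and $Y'(0)=-A_\nu y+\eta$, where $\eta$ is normal to $P$ and to $\nu$. We have $\Psi_*Y=Y(t)$, and the shape operator with respect to $\xi=-\dot\gamma(t)$ sends $Y(t)$ to $Y'(t)$. Let $\Pi$ be the orthogonal projection onto $\g{J}\nu$. In a parallel frame,
\[
xY(t)-Y'(t)=\mathcal E(x)\bigl(\eta+(a-A_\nu-(a-b)\Pi)y\bigr).
\]
Here $\mathcal E(x)$ acts on $\g{J}\nu$ and on its complement by scalars that do not depend on $\nu$, and these are nonzero when $a$ and $b$ are finite. The compression of $\Pi$ to $TP$ is $B_\nu B_\nu^*$. Hence the determinant of $Y\mapsto xY(t)-Y'(t)$ is $D_\nu(a,b)$ times a fixed function of $x$. As a polynomial in $x$, this determinant is nonzero by \eqref{eqStable}. Its coefficient of degree $4n-1$ is $\det\Psi_*$, and at regular points it equals $\det\Psi_*\cdot\det(x-S)$. The equivalences follow by analyticity. The isomorphism is $Y(t)\mapsto y$.
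\end{proof}

The same computation in constant curvature shows that every eigenvalue $x$ of $\tilde S$ on the lifted tube satisfies either $a(x)=\infty$ or $\det(a(x)-\tilde A_\nu)=0$.

We will also use the following standard fact, obtained by differentiating a local section of the kernel.

\begin{lemma}\label{thRank}
Let $C(t)$ be a smooth family of symmetric bilinear forms of constant rank, and let $Y,Y'\in\ker C(0)$. Then $C'(0)(Y,Y')=0$. If moreover $C'(0)(Y,\cdot)=0$, then $C''(0)(Y,Y)=0$.
\end{lemma}

\subsection{Discussion of examples}

The tubes in part (a) of the Main Theorem are the homogeneous hypersurfaces of $\H P^n$ \cite{Iw78}. They are curvature-adapted and have $g\leq4$.

The curvature-adapted examples in $\H H^n$ are the horospheres and the tubes around totally geodesic $\H H^j$ and $\C H^n$ \cite{Be91}. For the other known examples, let $\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$ be the solvable part of an Iwasawa decomposition of $\g{sp}(1,n)$, and let $\g{w}$ be a proper real subspace of $\g{g}_\alpha\cong\H^{n-1}$. The subalgebra $\g{a}\oplus\g{w}\oplus\g{g}_{2\alpha}$ determines a minimal orbit $W_{\g{w}}$. The tubes around $W_{\g{w}}$ are isoparametric, and have constant principal curvatures precisely when $\g{g}_\alpha\ominus\g{w}$ has constant quaternionic K\"ahler angle \cite{DD13}. For $n\geq8$, uncountably many of those with constant principal curvatures are inhomogeneous \cite{DDR21}. On all these tubes $\g{J}\xi$ lies in an $S$-invariant subspace of dimension at most nine, so $h\leq9$.

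\section{Proof of the Main Theorem}\label{secProof}

We first show that $M$ is isoparametric (Theorem~\ref{thSummary}), and then identify it in the projective case.

\subsection{Notation and setup}

Let $M$ satisfy the hypotheses of the Main Theorem. It has constant mean curvature, so it is analytic, and we may replace it by any connected open subset. By \eqref{eqTraces}, $\tr\tilde S$ and $\tr\tilde S^2$ are constant. For $x\in\R$ we put
\[
E_x=\ker(S-x)\cap(\g{J}\xi)^\perp,\qquad \tilde T_x=\ker(\tilde S-x).
\]
Then $E_x\subset\tilde T_x$, and $\bigoplus_xE_x$ has codimension at most $3h$ in $TM$. We call $x\in\R$ \emph{persistent} if it is an eigenvalue of $\tilde S$ at every point. After shrinking $M$ we may assume that $\dim E_x$ is constant for all $x$, and that $\dim\tilde T_x$ is constant for all persistent $x$. We also set
\[
r=3h\ \text{ if }\eps=1,\qquad r=3h+6\ \text{ if }\eps=-1.
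\]

Let $\lambda$ be persistent, and define $\kappa=\eps+\lambda^2$, $\Sigma=\lambda-\tilde S$ and $w=\xi+\lambda z$. We regard $z$, $\xi$ and $w$ as maps from $\tilde M$ to $\H^{n+1}$, so that $dw=\Sigma$. For a section $X$ of $\tilde T_\lambda$, differentiating $\Sigma X=0$ gives
\begin{equation}\label{eqTheta}
\Theta_X=\langle dw,dX\rangle.
\end{equation}
Hence $\Theta(\tilde T_\lambda,\tilde T_\lambda,\cdot)=0$, and $\tilde T_\lambda$ is autoparallel. The symmetric forms $q_0=\langle dw,dz\rangle$, $q_2=\langle dw,dw\rangle$ and $\Theta_X$ descend to $W=T\tilde M/\tilde T_\lambda$, where $q_0$ is nondegenerate.

Assume $\langle X,X\rangle=1$, and let $\varphi_t(z)$ be the geodesic of $\tilde M$ with initial velocity $X_z$. Along it $w$ is constant and $\ddot\varphi_t=\lambda w-\kappa\varphi_t$. Therefore
\begin{equation}\label{eqFlow}
\varphi_t=(1-\kappa u)z+sX+\lambda uw,
\end{equation}
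where $s''=-\kappa s$, $u'=s$, $s(0)=u(0)=0$ and $s'(0)=1$. The point $(s,u)$ moves on the irreducible conic $s^2=2u-\kappa u^2$.

\begin{lemma}\label{thLeaf}
For small $t$, consider the form
\[
Q_t(y)=(1-\kappa u)q_0+s\,\Theta_X+(\lambda u+y)q_2
\]
on $W_z$. At the point $\varphi_t(z)$ we have $\det(1+y\Sigma)=\det Q_t(y)/\det Q_t(0)$. Moreover, for $x\neq\lambda$, the kernel of $Q_t(1/(x-\lambda))$ is isomorphic to $\tilde T_x$ at that point.
\end{lemma}

\begin{proof}
The map $\varphi_t$ is a local diffeomorphism with $w\circ\varphi_t=w$. By \eqref{eqTheta} and \eqref{eqFlow}, $Q_t(y)=\varphi_t^*(q_0+yq_2)$. Finally, $q_0+yq_2=q_0((1+y\Sigma)\cdot,\cdot)$, and $1+y\Sigma=y(x-\tilde S)$ for $y=1/(x-\lambda)$.
\end{proof}

\subsection{A bound on the number of large principal curvature spaces}\label{secBound}

Let $\Phi^t(p)=\exp_p(t\xi_p)$. Its corank is $\dim\tilde T_{\cot t}$ if $\eps=1$, and $\dim\tilde T_{\coth t}$ if $\eps=-1$. If $\eps=1$, let $\mathcal T$ be the set of $t\in\R/\pi\mathbb Z$ such that $\Phi^t$ maps some open subset of $M$ onto a hypersurface with constant principal curvatures. Clearly $0\in\mathcal T$.

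\begin{lemma}\label{thFour}
If $\eps=1$ and $\mathcal T$ has at least four elements, then $M$ is isoparametric.
\end{lemma}

\begin{proof}
The matrix $R_4(-t)R_1(t)$ has trace $3\cos t-\cos^3t$, which lies in $(-2,2)$ for $t\notin\pi\mathbb Z$. For such $t$, the map $\rho_t$ is not the identity and has a fixed point in the upper half-plane. Since $\rho_{t'}^{-1}\rho_t$ is conjugate to $\rho_{t-t'}$, distinct elements of $\R/\pi\mathbb Z$ give distinct maps.

We apply Lemma~\ref{thTube} with $P=M$. For $t\in\mathcal T$ it gives $D_{\xi_p}(a,\rho_t(a))=\delta_t(p)f_t(a)$, with $f_t$ independent of $p$. At the nonreal fixed point of $\rho_t$, the left-hand side is $\det(a-S)$, a nonzero constant. Hence $\delta_t$ is constant. So $D_{\xi_p}(a,b)$ is independent of $p$ on four distinct graphs $b=\rho_t(a)$. Having degree at most three in $b$, it is independent of $p$ altogether. By Lemma~\ref{thTube}, all nearby parallel hypersurfaces have constant principal curvatures.
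\end{proof}

Given a principal curvature $\lambda$, we write $\mu=-\eps/\lambda$. If $\lambda=0$ or $\mu=\lambda$, the symbol $E_\mu$ will stand for the zero space.

\begin{proposition}\label{thTwo}
Either $M$ is isoparametric, or there is a principal curvature $\lambda$ such that $E_\lambda\oplus E_\mu$ has codimension at most $r$ in $TM$.
\end{proposition}

\begin{proof}
\emph{The projective case.} Let $\mathcal C$ be the set of $\theta\in\R/\pi\mathbb Z$ such that $\cot\theta$ is persistent. It is finite, nonempty and disjoint from $\mathcal T$. For $\theta\in\mathcal C$ the map $\Phi^\theta$ has constant rank, so locally its image is a submanifold $P$ of codimension at least two. We can identify $M$ locally with an open subset of the connected unit normal bundle of $P$, in such a way that $\Phi^t(\nu)=\exp((\theta-t)\nu)$. Both the generic corank of $\Phi^t$ and the condition $t\in\mathcal T$ can be tested on any open subset of this bundle, by analyticity and Lemma~\ref{thTube}. Replacing $\nu$ by $-\nu$, we see that the reflection $t\mapsto2\theta-t$ preserves $\mathcal T$, $\mathcal C$ and the generic coranks.

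It follows that the points of $\mathcal C$ are equally spaced, and that $\mathcal T$ meets each arc between consecutive points. If $|\mathcal C|\geq4$, then Lemma~\ref{thFour} applies. If $|\mathcal C|\leq2$, then $\mathcal C\subset\{\theta,\theta+\pi/2\}$ for some $\theta$, and the second alternative holds.

Suppose that $|\mathcal C|=3$. The three persistent eigenvalues have the same multiplicity $k$, and $4n+2=3k+d$ with $0\leq d\leq3h+3$. Let $\lambda,\lambda'$ be two of them, so that $1+\lambda\lambda'\neq0$, and take unit vectors $X\in\tilde T_\lambda$ and $Y\in\tilde T_{\lambda'}$. The family $Q_t(1/(\lambda'-\lambda))$ has constant rank. If $\Theta(X,Y,\cdot)=0$, then Lemma~\ref{thRank} gives
\[
0=(\lambda q_2-\kappa q_0)(Y,Y)=(\lambda'-\lambda)(1+\lambda\lambda'),
\]
which is false. Since $\Theta(X,Y,\cdot)$ vanishes on $\tilde T_\lambda\oplus\tilde T_{\lambda'}$, we obtain a bilinear map $\R^k\times\R^k\to\R^{k+d}$ without zero divisors.

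We now apply Atiyah's method \cite{At62}. Let $\zeta$ be the tautological line bundle over $\R P^{k-1}$. The bilinear map shows that $(k+d)\zeta$ is the sum of a trivial bundle and a bundle of rank $d$. Hence
\[
0=\gamma^{d+1}\bigl((k+d)(\zeta-1)\bigr)=\pm2^d\tbinom{k+d}{d+1}(\zeta-1)
\]
in $KO(\R P^{k-1})$. The order of $\zeta-1$ is a power of two that is at least $2^{(k-2)/2}$ \cite{Ad62}. A power of two dividing the binomial coefficient is at most $k+d$. Thus $(k-2)/2\leq d+\log_2(k+d)$. This is impossible, because $k\geq n\geq100$ and $d\leq\frac35\sqrt n$.

\emph{The hyperbolic case.} Let $E_\lambda\neq0$, and use Lemma~\ref{thLeaf} with a unit vector $X\in E_\lambda$. If $x\neq\lambda$ is persistent and $y=1/(x-\lambda)$, then $\det Q_t(y)$ vanishes on an arc of the conic, and hence on the whole conic.

Suppose first that $E_\lambda\neq0$ for some $\lambda=\pm1$, so that $\kappa=0$ and $u=s^2/2$. The polynomial $\chi(s,v)=\det(q_0+s\Theta_X+vq_2)$ has total degree at most $\rank\Sigma$. For each $x\neq\lambda$ it is divisible by $(v-\lambda s^2/2-1/(x-\lambda))^{\dim E_x}$. Each such factor has twice as much total degree as degree in $v$. So $\chi(0,v)$ has degree at most $\rank\Sigma-\sum_{x\neq\lambda}\dim E_x$. On the other hand, this degree is the number of nonzero eigenvalues of $\Sigma$. It is at least $\rank\Sigma-6$, because a nilpotent self-adjoint operator on a space of index at most three has rank at most six. Indeed, such an operator is an orthogonal sum of Jordan blocks, and a block of size $j$ contributes at least $\lfloor j/2\rfloor$ to the index. Hence $\sum_{x\neq\lambda}\dim E_x\leq6$, and $E_\lambda$ has codimension at most $r$.

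Suppose now that $E_1=E_{-1}=0$. Evaluating at the point $(s,u)=(0,2/\kappa)$ of the conic gives $\det(1-(y+2\lambda/\kappa)\Sigma)=0$. This holds at every point of $\tilde M$. So the finite set of persistent eigenvalues is invariant under the M\"obius involution that is given by $y\mapsto-y-2\lambda/\kappa$. This involution fixes $\lambda$ and interchanges $1$ and $-1$. In the coordinate $\omega=(x+1)/(x-1)$ it is therefore $\omega\mapsto\omega(\lambda)^2/\omega$. If also $E_{\lambda'}\neq0$, the composition of the two involutions is multiplication by $\omega(\lambda)^2/\omega(\lambda')^2$. As the orbit of $\lambda$ is finite, $\omega(\lambda')=\pm\omega(\lambda)$. This means that $\lambda'=\lambda$ or $\lambda'=1/\lambda$.
\end{proof}

From now until the end of \S\ref{secEigenvalues} we assume that the second alternative of Proposition~\ref{thTwo} holds.

\subsection{The case of one dominant principal curvature space}\label{secOne}

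\begin{proposition}\label{thOne}
If $\dim E_\lambda>\binom{r+4}{2}+(r+3)\dim E_\mu$, then $M$ is isoparametric.
\end{proposition}

\begin{proof}
Fix $z\in\tilde M$, and let $L$ be the orthogonal complement of $E_\lambda\oplus E_\mu$ in $T_z\tilde M$. Then $\dim L\leq r+3$. By hypothesis there is a unit vector $X\in E_\lambda$ with $\Theta(X,L,L)=0$ and $\Theta(X,L,E_\mu)=0$. Since $\Theta(E_\lambda,E_\lambda,\cdot)$ and $\Theta(E_\mu,E_\mu,\cdot)$ vanish, we have $\Theta_X=0$. By Lemma~\ref{thLeaf}, the eigenvalues of $\Sigma$ at $\varphi_t(z)$ are
\[
\frac{\sigma}{1+u(\lambda\sigma-\kappa)},
\]
where $\sigma$ runs over the complex eigenvalues of $\Sigma$ at $z$. Their sum does not depend on $u$. If $\lambda\neq0$, distinct values $\sigma\notin\{0,\kappa/\lambda\}$ would produce distinct poles of this sum. So there are no such values, and all eigenvalues of $\tilde S$ at $z$ lie in $\{\lambda,\mu\}$. As $z$ is arbitrary, $\det(x-\tilde S)$ is constant by continuity.

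Let $\lambda=0$ and put $c=1-\eps u$. The eigenvalues of $\tilde S$ get divided by $c$, so $\tr\tilde S^2=0$. By \eqref{eqTraces} this forces $\eps=-1$. Write $\tilde S_t$ for the shape operator at $\varphi_t(z)$. Since $\xi\circ\varphi_t=\xi$, we have $\tilde S_t\varphi_{t*}=\tilde S$. Thus $\im\tilde S_t=\im\tilde S$, and this space contains the vectors $U_i$, which are constant along the geodesic. By \eqref{eqTheta} and \eqref{eqFlow}, $\varphi_{t*}Y-cY$ is orthogonal to $\im\tilde S$. For $v\in\im\tilde S$ we get
\[
c\langle\tilde S_tv,Y\rangle=\langle\tilde S_tv,\varphi_{t*}Y\rangle=\langle\tilde Sv,Y\rangle .
\]
Hence $\alpha_j$ gets divided by $c^j$, and \eqref{eqDet} becomes
\[
\det(x-S)=x^{-3}\det(x-c^{-1}\tilde S)\,\det\Bigl(1-\sum_{j\geq0}c^{-j}\alpha_jx^{-j-2}\Bigr).
\]
The right-hand side is rational in $c$, so this identity holds for all large $c$. Letting $c\to\infty$ gives $\det(x-S)=x^{4n-7}(x^2-1)^3$. The coefficient of $c^{-2}$ in the logarithm of the identity gives
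\[
\frac{\tr\alpha_2}{x^2-1}+\frac{\tr\alpha_1^2}{2(x^2-1)^2}=0 .
\]
Therefore $\alpha_1=0$ and $\tr\alpha_2=0$, that is, $\langle SU_i,U_l\rangle=0$ and $\sum_i|SU_i|^2=3$. Since $S^2$ is an orthogonal projection, $S^2U_i=U_i$, and hence $\tilde S^2U_i=0$. So $\alpha_j=0$ for all $j\geq1$, and \eqref{eqDet} yields $\det(x-\tilde S)=x^{4n+2}$.
\end{proof}

\subsection{The second fundamental form of the focal submanifold}\label{secFocal}

In this subsection and the next one we assume that
\begin{equation}\label{eqStanding}
\lambda>0,\qquad \eps+\lambda^2>0,\qquad \dim E_\lambda\geq5(r+1)^2 .
\end{equation}
Write $\lambda=\cot\theta$ with $0<\theta<\pi/2$ if $\eps=1$, and $\lambda=\coth\theta$ if $\eps=-1$. Locally $M$ is an open part of the tube of radius $\theta$ around the submanifold $P=\Phi^\theta(M)$. The codimension of $P$ is $k+1$, where $k=\dim\tilde T_\lambda\geq5(r+1)^2$. We fix $p\in P$ and denote the normal space at $p$ by $\mathcal N$.

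We use the notation of \S\ref{secJacobi} with $t=\theta$, and put $\rho=\rho_\theta$ and $\psi(a)=a-\rho(a)$. Then $a(\mu)=0$ and $a(\lambda)=\infty$. Let $\eps=1$, and consider the solution of $f''+4f=0$ with $f(\theta)=1$ and $f'(\theta)=x$. For $x=\mu$ it has $f(0)=\cos^2\theta$ and $f'(0)=(1+2\cos^2\theta)\tan\theta$. For $x=\lambda$ it has $f(0)=-\sin^2\theta$. For $\eps=-1$ the same formulas hold, up to sign, with hyperbolic functions. Hence
\begin{equation}\label{eqRho}
\psi(0)\text{ is finite and nonzero},\qquad \rho(\infty)\text{ is finite}.
\end{equation}

By Lemma~\ref{thTube}, as $\nu$ runs over the unit sphere of $\mathcal N$:
\begin{enumerate}[(A)]
\item the function $\det(a-A_\nu-\psi(a)B_\nu B_\nu^*)$ changes only by a nonzero factor;
\item the operator $A_\nu+\psi(0)B_\nu B_\nu^*$ has constant rank.
\end{enumerate}
Let $K_\nu=\im A_\nu+\im B_\nu\subset T_pP$. For the vectors $\nu$ that correspond to points of $M$, Lemma~\ref{thTube} identifies $T_pP\ominus K_\nu$ with $E_\mu$. Since $\dim P\leq4n-1-\dim E_\lambda$, we get $\dim K_\nu\leq r$ for these vectors, and then for all $\nu$ by analyticity.

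We say that $\nu$ is \emph{split} by a subspace $Z\subset T_pP$ if $A_\nu Z\subset Z^\perp$, $A_\nu Z^\perp\subset Z$ and $\im B_\nu\subset Z^\perp$. Here $Z^\perp=T_pP\ominus Z$. For any $\nu$, we denote by
\[
\Lambda_\nu\colon\hat Z=Z\oplus\g{J}\longrightarrow Z^\perp
\]
the corresponding block of $\hat A_\nu$, and we put $\Gamma_\nu=\Lambda_\nu^*\Lambda_\nu$.

The following lemma is the heart of the proof.

\begin{lemma}\label{thPencil}
Let $\nu,X\in\mathcal N$ be orthonormal vectors such that $A_XK_\nu$ and $\im B_X$ are orthogonal to $K_\nu$. Then $Z=K_\nu\cap K_X$ splits both $\nu$ and $X$, and $\Gamma_\nu=\Gamma_X$. Moreover, $\rank A_\nu=2\dim Z$ and $K_X=Z\oplus(A_XZ+\im B_X)$.
\end{lemma}

\begin{proof}
Write $K=K_\nu$. We apply Lemma~\ref{thRank} to the family (B) along the circle $c\nu+sX$, $c^2+s^2=1$. At $\nu$ it gives $\langle A_XK^\perp,K^\perp\rangle=0$. Thus $A_X$ interchanges $K$ and $K^\perp$. Put $Z=A_XK^\perp\subset K$. Then $A_X$ is injective on $Z$ and vanishes on $K\ominus Z$. It follows that $Z$ splits $X$, that $K_X$ has the stated form, and that $Z=K\cap K_X$. At $X$, Lemma~\ref{thRank} shows that the form $\langle A_\nu\cdot,\cdot\rangle$ vanishes on $K\ominus Z$, and hence on $Z^\perp$. With respect to $\hat Z\oplus Z^\perp$ we therefore have
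\[
\hat A_\nu=\begin{pmatrix}Q&\Lambda_\nu^*\\ \Lambda_\nu&0\end{pmatrix},\qquad
\hat A_X=\begin{pmatrix}0&\Lambda_X^*\\ \Lambda_X&0\end{pmatrix},
\]
with $\im\Lambda_\nu\subset K$ and $\im\Lambda_X\subset K^\perp$. Put $N=\Gamma_\nu-\Gamma_X$. We must show that $Q=0$ and $N=0$. The formula for $\rank A_\nu$ then follows from the injectivity of $A_X$ on $Z$.

Along the circle, $\Gamma_{c\nu+sX}$ equals $\Gamma(c)=\Gamma_X+c^2N$. The determinant in (A) is $\psi^3\det(\diag(a,1/\psi)-\hat A)$. We take the Schur complement of the block $Z^\perp$, and let $\Delta(a)=\diag(a,1/\psi(a))$ act on $Z\oplus\g{J}$. Then (A) becomes
\begin{equation}\label{eqPencil}
\det\bigl(\Delta(a)-cQ-a^{-1}\Gamma(c)\bigr)=\delta(c)f(a),
\end{equation}
where $f$ is a nonzero rational function and $\delta$ is a nonzero polynomial. This holds for $|c|\leq1$, and hence for all $c\in\R$.

\emph{Step 1: if $c\in\R$ and $\Gamma(c)\geq0$, then $\delta(c)\neq0$.} By \eqref{eqRho}, $\rho$ has a finite real pole. Slightly above that pole we have $\operatorname{Im}\rho(a)>\operatorname{Im}a>0$. For such $a$, the numbers $a$, $1/\psi(a)$ and $-1/a$ lie in the upper half-plane. So the matrix in \eqref{eqPencil} has positive definite imaginary part and is invertible.

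\emph{Step 2: $N\geq0$, and $\delta$ has no real zeros.} Let $K_0=\ker\Gamma_\nu\cap\ker\Gamma_X$, and let $\Gamma_1(c)$ be the restriction of $\Gamma(c)$ to $\hat Z\ominus K_0$. It is positive definite for $0<c<1$. Since $K_0\cap Z=0$, the form $\Delta(0)=\diag(0,1/\psi(0))$ is definite on $K_0$. Multiply \eqref{eqPencil} by $(-a)^{\dim\hat Z-\dim K_0}$ and let $a\to0$. The limit is
\[
\det\Gamma_1(c)\cdot\det\bigl((\Delta(0)-cQ)|_{K_0\times K_0}\bigr).
\]
This is a nonzero polynomial in $c$, so it is a constant multiple of $\delta(c)$. By Step 1, $\Gamma_1(c)$ is positive definite whenever it is positive semidefinite. By connectedness it is positive definite for all $c\in\R$. Letting $c\to\infty$ gives $N\geq0$, and Step 1 now applies to every real $c$.

\emph{Step 3: $Q=0$ and $N=0$.} Let $\g{J}_0\subset\g{J}$ be the eigenspace of $B_X^*B_X$ for the eigenvalue $1$. For $J\in\g{J}_0$ we have
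\[
|J|^2\geq|B_\nu J|^2=|QJ|^2+|J|^2+\langle NJ,J\rangle .
\]
Hence $Q$ and $N$ annihilate $\g{J}_0$.

Since $\rho(\infty)$ is finite and $\rho$ is increasing on the real line, there are real numbers $a$ of arbitrarily large modulus with $a\rho(a)<0$. For these, $a/\psi(a)$ is smaller than $1$ and tends to $1$. If $|a|$ is large enough, the form $\mathcal M(0)=a\Delta(a)-\Gamma_X$ is therefore negative definite on $\g{J}_0$ and positive definite on $Z\oplus(\g{J}\ominus\g{J}_0)$. Fix such an $a$. By \eqref{eqPencil} and Step 2, the form
\[
\mathcal M(c)=\mathcal M(0)-acQ-c^2N
\]
is nondegenerate for all real $c$, so its signature is constant. The $\mathcal M(c)$-orthogonal complement $Y$ of $\g{J}_0$ does not depend on $c$, and $\mathcal M(c)$ is positive definite on $Y$ for every $c\in\R$. As $N\geq0$, this forces first $N$ and then $Q$ to vanish as forms on $Y$. They also annihilate $\g{J}_0$, so they are zero.
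\end{proof}

\begin{proposition}\label{thClifford}
There is a subspace $Z\subset T_pP$ that splits every $\eta\in\mathcal N$, and an operator $\Gamma$ on $\hat Z$ such that $\Lambda_\eta^*\Lambda_\eta=|\eta|^2\Gamma$ for all $\eta\in\mathcal N$.
\end{proposition}

\begin{proof}
Given three unit normal vectors, let $K'$ be the sum of their spaces $K_\nu$. Consider the vectors $X'\in\mathcal N$ that are orthogonal to the three given ones and for which $A_{X'}K'$ and $\im B_{X'}$ are orthogonal to $K'$. These are at most $3+\binom{3r+1}{2}+9r\leq5(r+1)^2<\dim\mathcal N$ linear conditions, so there is a unit solution.

In particular, there is a pair $\nu,X$ as in Lemma~\ref{thPencil}. Put $Z=K_\nu\cap K_X$ and $\Gamma=\Gamma_\nu$. Let $\eta$ be any unit normal vector, and choose $X'$ as above for the triple $\nu,X,\eta$. Lemma~\ref{thPencil} applies to each of these three vectors together with $X'$. By the description of $K_{X'}$ in that lemma, the resulting subspace is $Z'=K'\cap K_{X'}$ in all three cases. Then $Z'\subset K_\nu\cap K_X=Z$, and both spaces have dimension $\frac12\rank A_\nu$. Hence $Z'=Z$. So $Z$ splits $\eta$, and $\Gamma_\eta=\Gamma_{X'}=\Gamma_\nu$.
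\end{proof}

\subsection{The eigenvalue structure of the lifted shape operator}\label{secEigenvalues}

\begin{proposition}\label{thEigenvalues}
Assume \eqref{eqStanding}, and assume also that $\lambda\leq1$ if $\eps=1$. Then the eigenvalues of $\tilde A_\nu$ lie in $\{0,\pm\sqrt\eps\}$, and $M$ is isoparametric.
\end{proposition}

\begin{proof}
Fix a unit normal vector $\nu$ that corresponds to a point of $M$, and let $F=\im\Lambda_\nu\subset Z^\perp$. Let $H$ be the symmetric operator $\Lambda_\nu I\Lambda_\nu^*$ on the Euclidean space $F$, where $I=\diag(1,\eps)$ acts on $\hat Z$. By \eqref{eqLift} and Proposition~\ref{thClifford}, the nonzero eigenvalues of $\tilde A_\nu$ are the square roots of the nonzero eigenvalues of $H$. Let $f_0=\Lambda_\nu\hat y_0$ be a unit eigenvector of $H$ with nonzero eigenvalue. We show that this eigenvalue is $\eps$.

We identify $\tilde M$ locally with the unit normal bundle of $\tilde P$, writing $z=c_\theta\tilde p+s_\theta\nu$. Here $c_\theta$ and $s_\theta$ are the cosine and sine of $\theta$, circular or hyperbolic according to $\eps$. Tangent vectors are pairs $(y,\eta)\in T\tilde P\oplus(\mathcal N\ominus\R\nu)$, with $d\tilde p=y$ and $d\nu=-\tilde A_\nu y+\eta$.

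We will apply Lemma~\ref{thLeaf} to the eigenvalue $\mu=-\eps v_0$, where $v_0=s_\theta/c_\theta$. For this eigenvalue, $w=-\nu/c_\theta$, $\kappa=\eps/c_\theta^2$ and $\tilde T_\mu=\ker\tilde A_\nu$. Thus
\[
W=W_0\oplus(\mathcal N\ominus\R\nu),\qquad
W_0=T\tilde P/\ker\tilde A_\nu=(\hat Z/\ker\Gamma)\oplus F,
\]
and $\dim W_0\leq r+3$. We identify $\hat Z/\ker\Gamma$ with $F$ by means of $\Lambda_\nu$. For $X\in Z^\perp\ominus F=E_\mu$, put $\beta_X=\langle d\nu,dX\rangle=-c_\theta\Theta_X$. Since $X$ is extended as a vector tangent to $\tilde P$, we have $\beta_X(\eta,\eta')=0$ and $\beta_X(y,\eta)=\langle\tilde A_\eta y,X\rangle$.

By Proposition~\ref{thClifford}, the map $\eta\mapsto\Lambda_\eta\hat y_0$ embeds $\mathcal N$ isometrically in $Z^\perp$. Since $\dim\mathcal N>r+\binom{r+4}{2}$, its image contains a unit vector $X$ such that $X\perp F$ and $\beta_X$ vanishes on $W_0\times W_0$. In particular $E_\mu\neq0$, so $\mu$ is persistent. Define $\tau\colon F\to\mathcal N\ominus\R\nu$ by
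\[
\langle\tau\Lambda_\nu\hat y,\eta\rangle=\langle\Lambda_\eta\hat y,X\rangle ,
\]
and let $G=\tau^*\tau$. Proposition~\ref{thClifford} shows that $\tau$ is well defined and that $0\leq G\leq1$. By the choice of $X$ we have $\langle Gf_0,f_0\rangle=1$.

Put $c=1-\kappa u$, $\bar s=s/c_\theta$ and $v=v_0-y/c_\theta^2$, where $y$ is now the scalar variable of Lemma~\ref{thLeaf}. Then $c^2+\eps\bar s^2=1$. On $F\oplus F\oplus(\mathcal N\ominus\R\nu)$ we obtain
\[
Q_t(y)=c\hat A_\nu-\bar s\beta_X-v\langle d\nu,d\nu\rangle=
\begin{pmatrix}-v&c&-\bar s\tau^*\\ c&-vH&0\\ -\bar s\tau&0&-v\end{pmatrix}.
\]
The determinant of this matrix is $\pm v^k\det((v^2-\bar s^2G)H-c^2)$. Let $G_1$ and $H_1$ be the compressions of $G$ and $H$ to $\im H$. Up to a factor that does not depend on $v$, the determinant equals
\[
v^k\det\bigl(v^2-\bar s^2G_1-c^2H_1^{-1}\bigr).
\]
Since $\tr\tilde S$ and $\tr\tilde S^2$ are constant, the first two logarithmic derivatives of this expression at $v=v_0$ do not depend on $t$. Setting
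\[
R(\sigma)=v_0^2-\sigma G_1-(1-\eps\sigma)H_1^{-1},
\]
we deduce that $\tr R(\sigma)^{-1}$ and $\tr R(\sigma)^{-2}$ are constant for small $\sigma=\bar s^2$. They are rational functions of $\sigma$, so they are constant identically. As $R(\sigma)$ is real and symmetric, the constancy of $\tr R(\sigma)^{-2}$ implies that it is invertible for every real $\sigma$.

Now $R(\eps)=v_0^2-\eps G_1$ is positive semidefinite, because $v_0=1/\lambda\geq1$ when $\eps=1$. Hence $R(\sigma)$ is positive definite for all $\sigma\in\R$. Being affine in $\sigma$, it is constant. So $G_1=\eps H_1^{-1}$, and evaluating on $f_0$ gives $Hf_0=\eps f_0$.

It follows that the eigenvalues of $\tilde S$ lie in a fixed finite set. By continuity, $\det(x-\tilde S)$ is constant.
\end{proof}

We can now put the cases together.

\begin{theorem}\label{thSummary}
Under the hypotheses of either part of the Main Theorem, $M$ is isoparametric.
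\end{theorem}

\begin{proof}
We may assume the second alternative of Proposition~\ref{thTwo}, so that
\[
\dim E_\lambda+\dim E_\mu\geq4n-1-r .
\]
We are free to interchange $\lambda$ and $\mu$, and to reverse $\xi$.

Let $\eps=1$. We may assume that $\lambda\geq0$ and $\dim E_\lambda\geq\dim E_\mu$. The inequality $n\geq25(h+1)^2$ gives $\dim E_\lambda\geq5(r+1)^2+r$. If $\lambda=0$ we apply Proposition~\ref{thOne}, and if $0<\lambda\leq1$ we apply Proposition~\ref{thEigenvalues}. Let $\lambda>1$, and consider Proposition~\ref{thClifford}. If $\Gamma=0$ at every point of $P$, then $\tilde P$ is totally geodesic and $M$ is isoparametric. Otherwise, at some point $Z^\perp$ contains an isometric copy of $\mathcal N$, and hence
\[
\dim E_\mu\geq\dim P-r\geq k+1-r\geq5(r+1)^2 .
\]
After reversing $\xi$, Proposition~\ref{thEigenvalues} applies to the principal curvature $-\mu\in(0,1)$.

Let $\eps=-1$. If one of $\lambda$, $\mu$ has absolute value greater than one and its space has dimension at least $5(r+1)^2$, then Proposition~\ref{thEigenvalues} applies. Otherwise we may assume that $\dim E_\mu<5(r+1)^2$. Since $r=3h+6$,
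\[
4n\geq136(h+3)^3>1+r+\tbinom{r+4}{2}+5(r+4)(r+1)^2 ,
\]
and Proposition~\ref{thOne} applies.
\end{proof}

This proves part (b) of the Main Theorem.

\subsection{Isoparametric hypersurfaces of $\H P^n$ with constant principal curvatures}\label{secProjective}

Let $\eps=1$. By Theorem~\ref{thSummary}, $\tilde M$ is an open part of a complete isoparametric hypersurface of $S^{4n+3}$, which is $Sp(1)$-invariant by analyticity. It has $1$, $2$, $3$, $4$ or $6$ principal curvatures \cite{Mu80}. The values $3$ and $6$ occur only for hypersurfaces of dimension at most $24$ \cite{Ca39,Ab83}, whereas $n\geq100$. The value $1$ is excluded by $\tilde SV_i=U_i$. If there are two principal curvatures, the focal submanifolds are $Sp(1)$-invariant great spheres, and $M$ is as in (a)(i).

Assume that there are four. In our range of dimensions, every such hypersurface is of Ferus--Karcher--M\"unzner type \cite{St99,CCJ07,Ch20}. We recall what this means \cite[\S4]{FKM81}. Let $l=2n+2$. There are anticommuting symmetric involutions $C_0,\dots,C_m$ of $\R^{2l}$, with span $\mathcal S$, such that one of the focal submanifolds is
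\[
\tilde P=\{z\in S^{2l-1}: Cz=z\text{ for some }C\in\mathcal S\text{ with }C^2=1\}.
\]
Any involution in $\mathcal S$ can be taken as $C_0$. If $C_0z=z$, the normal space of $\tilde P$ at $z$ is
\[
\mathcal N=\ker(C_0+1)\ominus\operatorname{span}\{C_1z,\dots,C_mz\},
\]
and has dimension $l-m$. The shape operators for unit normal vectors are isospectral, nonzero, and satisfy $\tilde A_\nu^3=\tilde A_\nu$. The dimensions of Clifford modules give $l\geq2^{(m-2)/2}$, so $l>4m$. In this range, $z$ and the kernels of the operators $\tilde A_\nu$ span $\ker(C_0-1)$, so $\tilde P$ determines $\mathcal S$ \cite[4.5, 4.6]{FKM81}. Hence $Sp(1)$ acts on $\mathcal S$ by conjugation, and this action factors through $SO(3)$.

Our hypersurface is an open part of a tube of some radius $\theta$ around $P=\pi(\tilde P)$. The horizontal block of $(a-\tilde A_\nu)^{-1}$ is $(a-A_\nu-a^{-1}B_\nu B_\nu^*)^{-1}$. Moreover, $B_\nu=\tilde A_\nu|_{\g{J}}$ and
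\[
\tilde A_\nu^2(a-\tilde A_\nu)^{-1}=\frac{a\tilde A_\nu^2+\tilde A_\nu}{a^2-1}.
\]
Therefore
\[
D_\nu(a,b)=a^{-3}\det(a-\tilde A_\nu)\,\det\Bigl(1-\Bigl(1-\frac{ab}{a^2-1}\Bigr)B_\nu^*B_\nu\Bigr).
\]
The function $a\rho_\theta(a)/(a^2-1)$ is not constant. So Lemma~\ref{thTube} implies that $\rank B_\nu$ is the same for all unit normal vectors of $P$. We call this number $e$.

Let $C_0z=z$. Each $J\in\g{J}$ decomposes as $J=J^0+C_JC_0$, where $J^0$ commutes with $C_0$, and $C_J=\frac12[J,C_0]$ lies in $\operatorname{span}\{C_1,\dots,C_m\}$. Since $l-m>3m$, there is a unit vector $\nu\in\mathcal N$ orthogonal to all the vectors $J_i^0C_jz$. For this $\nu$, the vector $J^0\nu$ is normal and $B_\nu J=-C_J\nu$. Thus $e$ is the dimension of the orbit of $C_0$. Since $C_0$ is arbitrary, all nonzero orbits of $SO(3)$ in $\mathcal S$ have dimension $e$. Every nonzero real representation of $SO(3)$ has a nonzero vector fixed by a circle, so $e\in\{0,2\}$.

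If $e=0$, then $P$ is a quaternionic submanifold, and hence totally geodesic \cite{Gr69}. This gives $\tilde A_\nu=0$, a contradiction.

If $e=2$, then $\mathcal S$ has no trivial summand and each of its vectors is fixed by a circle. Let $j$ be the number of irreducible summands. The fixed space of a circle has dimension $j$, so $3j\leq\dim\mathcal S\leq j+2$. Hence $\mathcal S$ is the standard representation $\R^3$. We may then choose $C_0$ to commute with $J_1$ and anticommute with $J_2$. The space $\ker(C_0-1)$ is $J_1$-invariant and orthogonal to its image under $J_2$, so it is a complex form $\C^{n+1}$ of $\H^{n+1}$. As $Sp(1)$ is transitive on the involutions in $\mathcal S$, the submanifold $P$ is the projection of the unit sphere of this complex form. It is therefore a totally geodesic $\C P^n$, and $M$ is as in (a)(ii). The Main Theorem is proved. \qed

\end{document}
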